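\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\UU}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Bounded isometries of the Urysohn space]{Simplicity of the group of bounded isometries of the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urysohn space, automorphism groups, simple groups}
\subjclass{20E32, 20B27, 03C15, 54E35}

\begin{abstract}
We show that the bounded isometries of the Urysohn space, and those of the rational Urysohn space, form a simple group. Together with a theorem of Tent and Ziegler, this determines all normal subgroups of the isometry group of the Urysohn space. The proof is an alternating back-and-forth, reminiscent of Lascar's.
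\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a very homogeneous structure is often simple modulo a subgroup of automorphisms which are small in some sense. For symmetric groups this goes back to Schreier and Ulam \cite{SU33} and to Baer \cite{B34}. Lascar \cite{L92,L97} proved such a result for strongly minimal sets. Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite{BCHM} isolated the mechanism of his second proof and applied it to fields with operators. It has two parts. First, an automorphism which is not small moves new elements to an independent position, so that its commutators can be prescribed on them. Second, two partial solutions are extended in turn, each one correcting what the other has left uncontrolled. The method gives no information on the small automorphisms. In the fields of \cite{BCHM} this is harmless, since there the relevant ones are trivial.

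The Urysohn space has many small automorphisms. Call an isometry $g$ \emph{bounded} if $\|g\|=\sup_x d(x,gx)$ is finite. Cameron and Vershik \cite{CV06} showed that the bounded isometries form a proper non-trivial normal subgroup $B$ of the isometry group $G$. Building on the work of Lascar and of Macpherson and Tent \cite{MT11}, Tent and Ziegler \cite{TZ13a} proved that every unbounded isometry normally generates $G$, so $G/B$ is simple. They also proved that the Urysohn space of diameter $1$ has a simple isometry group \cite{TZ13b}. There, one multiplies conjugates of a given isometry until its displacement reaches the diameter. Their methods have been extended to many other structures, see for instance \cite{EHKLZ21,BSWY26}.

These results leave open whether $B$ is simple, and even whether $B$ contains further normal subgroups of $G$. To our knowledge neither question has been settled since. The existing criteria need an element which moves tuples to an independent position, and no product of bounded isometries does so. We answer both questions.

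\begin{thA}\textup{(}cf.\ Theorem \ref{T:main}\textup{)}
Let $\UU$ be the Urysohn space or the rational Urysohn space, and let $g$ be an isometry which moves some point by a distance $r>0$. For every integer $m\geq1$, every isometry $h$ with $\|h\|\le mr$ is a product of $240m$ conjugates of $g$ and $g\inv$ by bounded isometries.

In particular, the group $B$ of bounded isometries of $\UU$ is simple.
\end{thA}

If $g$ is bounded, at least $\|h\|/\|g\|$ conjugates are needed, so a linear bound is the best possible.

\begin{thB}\textup{(}cf.\ Corollary \ref{C:normal}\textup{)}
The isometry group $G$ of the Urysohn space has exactly three normal subgroups: $1$, $B$ and $G$.
\end{thB}

Our proof has some resemblance to the mechanism of \cite{L97,BCHM}. Moving to an independent position is replaced by moving a point as far as $\|g\|$ allows (Lemma \ref{L:move}). The construction alternates between two equations in the same unknowns $a_1,\dots,a_n\in B$, namely
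\[
a_n\cdots a_1=1\qquad\text{and}\qquad a_ng_n\cdots a_1g_1=1,
\]
where the $g_t$ are alternately $g\inv$ and $g$, except that $g_n=h\inv$. Each round solves one of them on a larger finite set. The main ingredient is an inequality, which we call tautness. We solve one equation so freely that the other becomes taut, and can therefore be solved in the next round.

\section{Preliminaries}\label{S:prel}

\noindent\textbf{Convention.} Throughout, $\UU$ is either the complete separable Urysohn space or the rational Urysohn space. In the second case, all prescribed distances and radii are rational. We write $G$ for the group of surjective isometries of $\UU$ and $B$ for the subgroup of bounded ones.

\medskip
The function $\|\cdot\|$ is subadditive and invariant under inversion and conjugation. A function $\varphi$ on a subset of $\UU$ is \emph{Kat\v etov} if
\[
|\varphi(s)-\varphi(s')|\le d(s,s')\le\varphi(s)+\varphi(s')
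\]
for all $s,s'$. The only property of $\UU$ that we use, besides separability and (in the first case) completeness, is that every Kat\v etov function on a finite set is of the form $d(y,\cdot)$ for some $y\in\UU$.

\begin{definition}
A finite non-empty family of pairs $(c_i,r_i)$, with $c_i\in\UU$ and $r_i\geq 0$, is \emph{admissible} if $d(c_i,c_j)\le r_i+r_j$ for all $i,j$. Its \emph{function} is $\varphi(v)=\min_i\,(r_i+d(c_i,v))$. A point $y$ \emph{realises} the family on a finite set $S$ if $d(y,\cdot)$ agrees with $\varphi$ on $S$ and on the centres $c_i$.
\end{definition}

The function of an admissible family is Kat\v etov, so the family is realised on every finite set. A realisation $y$ satisfies $d(y,v)\le\varphi(v)$ for all $v\in\UU$.

The following is a routine back-and-forth, cf.\ \cite{CV06}.

\begin{lemma}\label{L:extend}
Let $h\in G$ with $\|h\|\le\alpha+\beta$. Let $p$ be a finite partial isometry with $d(x,px)\le\alpha$ and $d(px,hx)\le\beta$ on its domain. Then $p$ extends to some $u\in G$ with $\|u\|\le\alpha$ and $\|hu\inv\|\le\beta$. In particular:
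\begin{enumerate}[(a)]
\item a finite partial isometry moving no point by more than $\alpha$ extends to some $u\in G$ with $\|u\|\le\alpha$;
\item if $\|h\|\le m$ for an integer $m\geq1$, then $h$ is a product of $m$ isometries of norm at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ enumerate the domain of $p$. To add $x$ to the domain, realise the family consisting of $(x,\alpha)$, $(hx,\beta)$ and the pairs $(px_i,d(x,x_i))$. By the hypotheses, it is admissible and its function takes the value $d(x,x_i)$ at $px_i$. To add $y$ to the range, use $(y,\alpha)$, $(h\inv y,\beta)$ and the pairs $(x_i,d(y,px_i))$ in the same way. Now exhaust a countable dense set, which in the rational case we take to be $\UU$.

For (a), take $h=1$ and $\beta=\alpha$. For (b), use induction on $m$ with $p$ empty.
\end{proof}

A first commutator reduces us to a bounded isometry whose norm is attained.

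\begin{lemma}\label{L:comm}
If $g\in G$ and $r=d(x,gx)>0$, there is some $u\in B$ such that $k=u\inv g\inv ug$ satisfies $\|k\|=d(x,kx)=r$.
\end{lemma}

\begin{proof}
Choose $x'$ with $d(x',x)=r/2$ and $d(x',gx)=3r/2$. Since $d(gx,gx')=r/2$ and $d(x',gx')\le 2r$, there is a point $y'$ with $d(y',x')=d(y',gx')=r$ and $d(y',gx)=r/2$. By Lemma \ref{L:extend}(a), there is $u$ with $\|u\|\le r/2$, $ux=x'$ and $ugx=y'$. Then $\|k\|\le r$ and $d(x,kx)=d(gx',y')=r$.
\end{proof}

The next lemma is our substitute for moving maximally. The idea of forcing a displacement by prescribing the distances to a pair $w$, $gw$ comes from Tent and Ziegler \cite{TZ13a,TZ13b}.

\begin{lemma}\label{L:move}
Suppose that $g\in G$ moves some point by at least $1$. For every admissible family $(c_i,r_i)$ and every finite set $S$, there is a realisation $y$ of the family on $S$ such that
\[
d(y,gy)\ge\min\Bigl\{1,\ \min_{i,j}\bigl(r_i+d(gc_i,c_j)+r_j\bigr)\Bigr\}.
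\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the function of the family. We may assume that $S$ contains all $c_i$ and all $g\inv c_i$. Fix $p$ with $d(p,gp)\ge1$ and let $\rho$ be large.

Choose $v$ with $d(v,p)=\rho$ and $d(v,gp)=\rho+1$. As $d(gv,gp)=\rho$, we have $1\le d(v,gv)\le2\rho+1$. The distances from $v$ and $gv$ to the points of $S$ differ from $\rho$ by at most a constant independent of $\rho$. Hence, for $\rho$ large enough, the following values form a Kat\v etov function, and so are realised by some $w$:
\[
d(w,v)=\rho,\qquad d(w,gv)=\rho+1,\qquad d(w,s)=\rho+\varphi(s)\quad(s\in S).
\]
Note that $d(w,gw)\ge d(w,gv)-d(gw,gv)=1$.

Adding $(w,\rho)$ keeps the family admissible and does not change its function on $S$. Let $y$ realise the enlarged family on $S\cup\{gw\}$. We have
\[
d(c_j,gw)=\rho+\varphi(g\inv c_j)=\rho+\min_i\bigl(r_i+d(gc_i,c_j)\bigr),
\]
and therefore
\[
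d(y,gw)=\rho+\min\Bigl\{d(w,gw),\ \min_{i,j}\bigl(r_i+d(gc_i,c_j)+r_j\bigr)\Bigr\}.
\]
Since $d(gy,gw)=d(y,w)\le\rho$, the result follows.
\end{proof}

\section{Taut circuits}\label{S:taut}

\noindent\textbf{From now until Theorem \ref{T:one}, we fix $g,h\in G$ with $\|h\|\le\|g\|=1$, such that $g$ moves some point by exactly $1$. We put $n=121$ and $R=4n$.}

\medskip
Set $g_t=g^{(-1)^t}$ for $1\le t<n$ and $g_n=h\inv$, and extend this periodically to all $t\in\Z$. Because the signs alternate,
\begin{equation}\label{E:three}
\|g_k\,g_{k-1}\cdots g_{j+1}\|\le3\qquad\text{whenever }j\le k\le j+n.
\end{equation}

\begin{definition}
A \emph{configuration} is an $n$-periodic sequence $a=(a_t)_{t\in\Z}$ of finite partial isometries of $\UU$ which move no point by more than $R$. It determines two \emph{circuits}, each of which is a sequence of pairs $(b_t,\tau_t)$:
\[
\CC^0(a):\ b_t=a_t,\ \tau_t=1;\qquad\qquad \CC^1(a):\ b_t=a_tg_t,\ \tau_t=g_t.
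\]
In both cases, $d(\tau_tp,b_tp)\le R$ for $p$ in the domain of $b_t$. A \emph{strand} of a circuit is an $n$-periodic sequence $(x_t)$ with $b_tx_{t-1}=x_t$ for all $t$.
\end{definition}

Thus strands of $\CC^0(a)$ and $\CC^1(a)$ witness the two equations of the introduction at a point.

\begin{definition}
Fix a circuit. A \emph{move} at step $t$ is either an \emph{edge} $(p,b_tp)$, which has cost $0$, or a \emph{tie} $(p,\tau_tp)$ with $p\in\UU$ arbitrary, which has cost $R$. For $j<k$, a \emph{path} from $(u,j)$ to $(v,k)$ consists of one move $(p_t,q_t)$ at each step $j<t\le k$. Its \emph{length} is the sum of the costs of its moves, plus
\[
d(u,p_{j+1})+\sum_{j<t<k}d(q_t,p_{t+1})+d(q_k,v).
\]
We denote the least length by $K_{j,k}(u,v)$, and put $K_{k,j}(v,u)=K_{j,k}(u,v)$ and $K_{j,j}=d$.
\end{definition}

The least length exists. Indeed, we can slide each tie so that it starts at the point reached before it, and this does not increase the length. Only finitely many paths then remain to be considered, and they do not depend on $v$. We could equally slide the ties in the opposite direction.

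\begin{lemma}\label{L:pseudo}
The formula $((u,j),(v,k))\mapsto K_{j,k}(u,v)$ defines a pseudometric on $\UU\times\Z$ which agrees with $d$ on each level.
\end{lemma}

\begin{proof}
The function $K_{t-1,t}$ is $1$-Lipschitz in each variable. It is Kat\v etov in each variable because $b_t$ and $\tau_t$ are isometric and $d(\tau_tp,b_tp)\le R$. So we have a pseudometric on any two consecutive levels. The function $K$ is the free amalgam of these pseudometrics over the levels.
\end{proof}

Reducing modulo $n$, we obtain a pseudometric on $\UU\times\Z/n\Z$:
\[
D\bigl((u,j),(v,k)\bigr)=\inf\{K_{j,k'}(u,v):k'\equiv k \bmod n\}.
\]
For $z\in\UU\times\Z/n\Z$ and $v\in\UU$, we write $D_t(z,v)=D(z,(v,t))$.

\begin{definition}
A circuit is \emph{taut} if, for all $u,v\in\UU$ and $1\le k-j\le7$,
\[
K_{k,j+n}(v,u)\ge K_{j,k}(u,v).
\]
\end{definition}

In other words, between nearby levels nothing is gained by going the long way round. If all $a_t$ are empty, then $\CC^0(a)$ is taut, since in this case $K_{j,k}=d+|k-j|R$.

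\begin{lemma}\label{L:D}
The following hold in a taut circuit.
\begin{enumerate}[(a)]
\item If $0\le k-j\le7$, then $D((u,j),(v,k))=K_{j,k}(u,v)$.
\item For all $z$ and $t$, the function $D_t(z,\cdot)$ is the function of an admissible family of pairs of the form $(c,D_t(z,c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By tautness and Lemma \ref{L:pseudo},
\begin{align*}
K_{j,j+n}(u,u')&=\min_v\bigl(K_{j,j+1}(u,v)+K_{j+1,j+n}(v,u')\bigr)\\
&\ge\min_v\bigl(K_{j,j+1}(u,v)+K_{j,j+1}(u',v)\bigr)\ge d(u,u').
\end{align*}
So adding a full turn never shortens a path. Therefore
\[
D((u,j),(v,k))=\min\{K_{j,k}(u,v),K_{k,j+n}(v,u)\}\quad\text{for }j\le k<j+n,
\]
which gives (a).

For (b), slide the ties towards $z$ in both terms of this minimum. This yields a finite set of centres $c$ with $D_t(z,v)=\min_c(D_t(z,c)+d(c,v))$ for all $v$. The family is admissible by (a) with $j=k$.
\end{proof}

\section{Adding strands}\label{S:strands}

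\noindent\textbf{In this section we fix a taut circuit $(b_t,\tau_t)$.}

\medskip
For integers $j\le k$, put $T_{j,k}=\tau_k\cdots\tau_{j+1}$ and $T_{k,j}=T_{j,k}\inv$. We now draw strands through finitely many given points, and keep them as far apart as possible.

\begin{prop}\label{P:strands}
Let $Z\subset\UU\times\Z/n\Z$ and $F\subset G$ be finite. There are maps $e_t:Z\to\UU$, for $t\in\Z/n\Z$, with the following properties for all $z,z'\in Z$ and all $t,t'$.
\begin{enumerate}[(a)]
\item $d(e_tz,v)\le D_t(z,v)$ for every $v\in\UU$.
\item $d(e_tz,e_tz')=D(z,z')$ and $d(\tau_te_{t-1}z,e_tz)\le R$.
\item For every $w\in F$,
\[
d(we_tz,e_{t'}z')\ge\min\Bigl\{D(z,z')+\kappa,\ \min_{q\in\UU}\bigl(D_t(z,w\inv q)+D_{t'}(z',q)\bigr)\Bigr\},
\]
where $\kappa=1$ if $t=t'$ and $w\in\{g,g\inv\}$, and $\kappa=0$ otherwise.
\end{enumerate}
\end{prop}

The minimum over $q$ exists by Lemma \ref{L:D}(b).

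\begin{proof}
We first name the points and their translates. For $P\subseteq Z\times\Z/n\Z$, let $\Omega_P$ be the disjoint union of $\UU$ and $G\times P$, with $G$ acting on the left. Once the points $e_tz$ are chosen for $(z,t)\in P$, we put $e(w,z,t)=we_tz$, and $e(v)=v$ for $v\in\UU$.

Define a symmetric $G$-invariant function $\mu$ on pairs of names as follows. For $v,v'\in\UU$, $\xi=(w,z,t)$ and $\xi'=(w',z',t')$, put
\begin{gather*}
\mu(v,v')=d(v,v'),\qquad\mu(\xi,v)=D_t(z,w\inv v),\\
\mu(\xi,\xi')=\min\Bigl\{D(z,z')+\kappa(\xi,\xi'),\ \min_{q\in\UU}\bigl(\mu(\xi,q)+\mu(\xi',q)\bigr)\Bigr\}.
\end{gather*}
Here $\kappa(\xi,\xi')=1$ if $t=t'$ and $w\inv w'\in\{g,g\inv\}$, and $\kappa(\xi,\xi')=0$ otherwise.

We show by induction on $|P|$ that, for every finite $\Omega\subset\Omega_P$, the points $e_tz$ with $(z,t)\in P$ can be chosen so that (a) holds and
\begin{align}
d(T_{t',t}\,e_{t'}z',e_tz)&\le D(z,z')+R|t-t'|,\label{E:upper}\\
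d(e\xi,e\zeta)&\ge\mu(\xi,\zeta)\qquad\text{for }\xi,\zeta\in\Omega.\label{E:lower}
\end{align}
In \eqref{E:upper}, $t$ and $t'$ range over all integers with $(z,t),(z',t')\in P$ modulo $n$. The proposition follows by taking $P=Z\times\Z/n\Z$ and $\Omega=(F\cup\{1\})\times P$, since $\mu((1,z,t),(1,z',t))=D(z,z')$.

There is nothing to prove if $P$ is empty. Write $P=P'\sqcup\{(z,t)\}$, fix an integer representative $t$, and put $\xi=(1,z,t)$. A \emph{support} of $\xi$ is one of the following finitely many pairs $(\eta,r)$ with $\eta\in\Omega_{P'}$:
\begin{itemize}
\item a pair $(c,D_t(z,c))$ from the family in Lemma \ref{L:D}(b);
\item a pair with $\eta=(T_{t',t},z',t')$ and $r=D(z,z')+R|t-t'|$, where $t'$ is an integer with $|t-t'|<n$ and $(z',t')\in P'$ modulo $n$.
\end{itemize}
Every support satisfies
\begin{equation}\label{E:lip}
\mu(\xi,\zeta)\le r+\mu(\eta,\zeta)\qquad\text{for all }\zeta\in\Omega_P.
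\end{equation}
For the first kind this is immediate from the definition of $\mu$. For the second kind, the triangle inequality for $D$ gives $\mu(\xi,q)\le r+\mu(\eta,q)$ for all $q\in\UU$. It remains to compare the terms involving $\kappa$. If $t'=t$, then $\kappa(\xi,\zeta)=\kappa(\eta,\zeta)$. Otherwise $\kappa(\xi,\zeta)\le1\le R|t-t'|$. This proves \eqref{E:lip}.

Let $Y$ be the set of all $w\inv\zeta$ with $w\xi\in\Omega$ and $\zeta\in\Omega\cap\Omega_{P'}$. Apply the induction hypothesis to $P'$ and the finite set consisting of $\Omega\cap\Omega_{P'}$, of $Y$, and of $\eta$ and $g\eta$ for all supports $(\eta,r)$.

The family of all pairs $(e\eta,r)$ is admissible. For two supports of the first kind this is Lemma \ref{L:D}(b), and for two of the second kind it follows from \eqref{E:upper}. For one of each kind, (a) gives
\[
d(T_{t',t}\,e_{t'}z',c)\le D_{t'}(z',T_{t,t'}c)\le D(z,z')+R|t-t'|+D_t(z,c).
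\]
Let $y=e_tz$ be a realisation of this family on $e(Y)$, as given by Lemma \ref{L:move}.

Since $d(y,\cdot)$ is bounded above by the function of the family, (a) holds for $y$, and so does \eqref{E:upper} for $(z',t')\in P'$ with $|t-t'|<n$. The remaining instances of \eqref{E:upper}, including those which compare $y$ with itself, follow because $\|T_{j,j+n}\|\le3\le nR$ by \eqref{E:three}.

We check \eqref{E:lower} for the new pairs. For $\zeta\in Y$, by \eqref{E:lip},
\[
d(y,e\zeta)=\min_{(\eta,r)}\bigl(r+d(e\eta,e\zeta)\bigr)\ge\min_{(\eta,r)}\bigl(r+\mu(\eta,\zeta)\bigr)\ge\mu(\xi,\zeta).
\]
By invariance, this covers all pairs with exactly one member in $G\xi$. If both members lie in $G\xi$, then either $\mu$ vanishes on the pair, or we are reduced by invariance and symmetry to $(g\xi,\xi)$. Now $\mu(g\xi,\xi)\le1$. Moreover, two applications of \eqref{E:lip} give
\[
\mu(g\xi,\xi)\le r+\mu(g\eta,\eta')+r'\le r+d(ge\eta,e\eta')+r'
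\]
for any two supports $(\eta,r)$ and $(\eta',r')$. Thus $d(gy,y)\ge\mu(g\xi,\xi)$ by Lemma \ref{L:move}.
\end{proof}

\section{Normal subgroups}\label{S:main}

The following proposition is one round of the back-and-forth. Its conclusion is its own hypothesis with the two circuits exchanged.

\begin{prop}\label{P:central}
Let $a$ be a configuration and $\varepsilon\in\{0,1\}$. Assume that $\CC^\varepsilon(a)$ is taut and that every edge of $\CC^{1-\varepsilon}(a)$ lies on a strand. For every finite $Q\subset\UU$, there is a configuration $a'$ extending $a$ such that:
\begin{enumerate}[(i)]
\item every edge of $\CC^\varepsilon(a')$ lies on a strand, and for all $x\in Q$ and $t\in\Z$, some strand of $\CC^\varepsilon(a')$ has $x_t=x$;
\item $\CC^{1-\varepsilon}(a')$ is taut.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b_t$, $\tau_t$, $T$, $K$ and $D$ refer to $\CC^\varepsilon(a)$. Put $\gamma_t=g_t$ if $\varepsilon=0$ and $\gamma_t=g_t\inv$ if $\varepsilon=1$. The other circuit consists of the pairs $(b_t\gamma_t,\tau_t\gamma_t)$. Thus $(p,q)\mapsto(\gamma_t\inv p,q)$ turns the moves of one circuit at step $t$ into those of the other, and preserves costs.

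For $t\le t'\le t+n$, let $T'_{t,t'}=(\tau_{t'}\gamma_{t'})\cdots(\tau_{t+1}\gamma_{t+1})$. If $t<t'$, put $w_{t,t'}=\gamma_{t'}T'_{t,t'-1}$. For both values of $\varepsilon$, \eqref{E:three} shows that
\begin{equation}\label{E:compare}
d(T'_{t,t'}x,T_{t,t'}x)\le3\quad\text{and}\quad d(w_{t,t'}x,T_{t,t'-1}x)\le3\qquad\text{for all }x\in\UU.
\end{equation}

Let $Z$ consist of $Q\times\Z/n\Z$ and of all $(p,t-1)$ with $p$ in the domain of $b_t$. Let $F$ be the finite set of all $w_{t,t'}$. Take maps $e_t$ as in Proposition \ref{P:strands}; below, (a), (b) and (c) refer to that proposition.

Define $b'_t(e_{t-1}z)=e_tz$ for $z\in Z$. By (b), this is a partial isometry within distance $R$ of $\tau_t$. By (a), we have $e_tz=v$ whenever $D_t(z,v)=0$. So $b'_t$ extends $b_t$, and $e_t(x,t)=x$ for $x\in Q$. Hence $a'_t=b'_t\tau_t\inv$ is a configuration which extends $a$ and satisfies (i).

We turn to (ii). Let $K'$ refer to $\CC^{1-\varepsilon}(a')$. Its edges at step $t$ are the pairs $(\gamma_t\inv e_{t-1}z,e_tz)$. Call an edge \emph{old} if it is already an edge of $\CC^{1-\varepsilon}(a)$. Fix $u,v$ and $1\le k-j\le7$, and put $L=K'_{k,j+n}(v,u)$. We must show that $L\ge K'_{j,k}(u,v)$.

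Suppose first that some shortest path from $(v,k)$ to $(u,j+n)$ uses an old edge. This edge lies on a strand $(x_t)$, all of whose points are at $K'$-distance $0$ from each other. By Lemma \ref{L:pseudo},
\[
L\ge d(v,x_k)+d(x_j,u)\ge K'_{j,k}(u,v).
\]
So we may assume that no shortest path uses an old edge. Choose a shortest path with the least possible number $r$ of edges.

\medskip\noindent\emph{Case 1: $r\le50$.} A tie displaces its starting point by at most $1$, and an edge by at most $R+1$. The path has at least $n-7-r$ ties. Hence
\[
L\ge d(u,v)-n+(n-7-2r)R\ge d(u,v)+14R-n.
\]
On the other hand, a path made of ties gives $K'_{j,k}(u,v)\le d(u,v)+7R+7$. This is smaller, as desired.

\medskip\noindent\emph{Case 2: $r\ge51$.} Let the edges occur at the steps $t_1<\dots<t_r$ and come from $z_1,\dots,z_r\in Z$. The \emph{$i$-th junction} is the part of the path strictly between the $i$-th edge and the next one. It contains $l_i=t_{i+1}-t_i-1$ ties. Writing $w_i=w_{t_i,t_{i+1}}$, its length $J_i$ satisfies
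\[
J_i\ge l_iR+d\bigl(w_ie_{t_i}z_i,\ e_{t_{i+1}-1}z_{i+1}\bigr).
\]
By (b), we have $d(T_{t,t+l}\,e_tz,e_{t+l}z)\le lR$ for all $z$, $t$ and $l\geq0$. Together with \eqref{E:compare}, this yields
\begin{equation}\label{E:crude}
J_i\ge D(z_i,z_{i+1})-3.
\end{equation}
In the same way, the part before the first edge has length at least $d(v,e_kz_1)-3$, and the part after the last edge has length at least $d(e_jz_r,u)-3$.

Put $E=\sum_{i<r}\bigl(J_i-D(z_i,z_{i+1})\bigr)$. Since $D(z_1,z_r)=d(e_jz_1,e_jz_r)$, we obtain
\[
L\ge d(v,e_kz_1)+d(e_jz_1,u)+E-6.
\]
Following the edges which come from $z_1$, and using $\|\gamma_t\|\le1$, we also have
\[
K'_{j,k}(u,v)\le d(u,e_jz_1)+7+d(e_kz_1,v).
\]
It therefore suffices to show that $E\ge13$.

If $J_i\ge D(z_i,z_{i+1})+R$ for some $i$, then $E\ge R-3n\ge13$ by \eqref{E:crude}. Assume that this does not happen. Call the $i$-th junction \emph{plain} if $l_i=0$ and $J_i\ge D(z_i,z_{i+1})+1$. Call it \emph{anchored} if there is some $q_i\in\UU$ with
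\[
J_i\ge l_iR+D_{t_i}(z_i,w_i\inv q_i)+D_{t_{i+1}-1}(z_{i+1},q_i).
\]
By (c), a junction with $l_i>0$ is anchored. If $l_i=0$ and $n$ does not divide $t_{i+1}$, then $w_i=g^{\pm1}$, so the junction is plain or anchored, again by (c). Thus at most one junction is neither plain nor anchored.

\begin{claim}
If the junctions $i<i'$ are anchored and all junctions between them are plain, then $i'-i\ge8$.
\end{claim}

Suppose that $\ell=i'-i\le7$. The edges $i+1,\dots,i'$ occur at consecutive steps $t+1,\dots,t+\ell$, where $t=t_{i+1}-1$. Put $p=w_{i'}\inv q_{i'}$. The triangle inequality for $D$ gives
\begin{multline*}
J_i+\dots+J_{i'}\ge\bigl[D_{t_i}(z_i,w_i\inv q_i)+l_iR\bigr]+\bigl[D((q_i,t),(p,t+\ell))+\ell-1\bigr]\\
+\bigl[l_{i'}R+D_{t_{i'+1}-1}(z_{i'+1},q_{i'})\bigr].
\end{multline*}
We replace this part of the path by three pieces, whose lengths are bounded by the three brackets.

The first piece goes from $e_{t_i}z_i$ to $w_i\inv q_i$, and then follows $l_i$ ties to $\gamma_{t+1}\inv q_i$. The third piece follows $l_{i'}$ ties from $p$ to $\gamma_{t_{i'+1}}\inv q_{i'}$, and then goes to the start of the edge $i'+1$. Both have the required length by (a).

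For the second piece we use that $\CC^\varepsilon(a)$ is taut. By Lemma \ref{L:D}(a), it has a path from $(q_i,t)$ to $(p,t+\ell)$ of length $D((q_i,t),(p,t+\ell))$. Turn its moves into moves of $\CC^{1-\varepsilon}(a)$. This gives a path from $(\gamma_{t+1}\inv q_i,t)$ to $(p,t+\ell)$ which uses only ties and old edges. Each of the $\ell-1$ gaps between consecutive moves grows by at most $1$, and the other terms in the length do not change.

The resulting path from $(v,k)$ to $(u,j+n)$ is again a shortest one. By our assumption it uses no old edge, so it has $r-\ell$ edges. This contradicts the choice of $r$ and proves the claim.

\medskip
Removing the exceptional junction, if there is one, leaves at most two blocks of consecutive junctions. By the claim, a block of $m$ junctions contains at most $m/8+1$ which are not plain. So at most $(r-1)/8+3$ junctions are not plain. Each of these contributes at least $-3$ to $E$, and each plain junction contributes at least $1$. Therefore
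\[
E\ge(r-1)-4\Bigl(\frac{r-1}8+3\Bigr)=\frac{r-1}2-12\ge13.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:one}
Let $g,h\in G$ with $\|h\|\le\|g\|=1$, and assume that $g$ moves some point by exactly $1$. Then $h$ is a product of $120$ conjugates of $g$ and $g\inv$ by elements of $B$.
\end{theorem}

\begin{proof}
Fix a countable dense subset of $\UU$, equal to $\UU$ in the rational case, and write it as the union of an increasing chain of finite sets $Q_m$. The empty configuration satisfies the hypothesis of Proposition \ref{P:central} with $\varepsilon=0$. Apply that proposition repeatedly, alternating $\varepsilon$ and using $Q_m$ in round $m$.

By the rounds with $\varepsilon=0$, the union of the maps obtained at step $t$ contains our dense set in its domain and in its range. It therefore extends to some $a_t\in G$, and $\|a_t\|\le R$. Every point of the dense set lies at level $0$ on a strand of each circuit. By continuity,
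\[
a_n\cdots a_1=1\qquad\text{and}\qquad a_ng_n\cdots a_1g_1=1.
\]
Put $c_0=1$ and $c_t=a_t\cdots a_1\in B$, so that $c_n=1$. The second equation becomes
\[
(c_{n-1}\inv g_nc_{n-1})\cdots(c_1\inv g_2c_1)(c_0\inv g_1c_0)=1.
\]
Since $g_n=h\inv$, the element $c_{n-1}\inv hc_{n-1}$ is a product of $n-1=120$ conjugates of $g^{\pm1}$ by elements of $B$. The same then holds for $h$.
\end{proof}

\begin{theorem}\label{T:main}
Let $g\in G$ move some point by $r>0$, and let $m\ge1$ be an integer. Every $h\in G$ with $\|h\|\le mr$ is a product of $240m$ conjugates of $g$ and $g\inv$ by elements of $B$.

Consequently, every non-trivial subgroup of $G$ which is normalised by $B$ contains $B$. In particular, $B$ is simple.
\end{theorem}

\begin{proof}
Dividing the metric by $r$ gives a space isometric to $\UU$, so we may assume that $r=1$. Lemma \ref{L:comm} provides an element $k$ of norm $1$, attained at some point, which is a product of two $B$-conjugates of $g^{\pm1}$. By Lemma \ref{L:extend}(b), $h$ is a product of $m$ isometries of norm at most $1$. By Theorem \ref{T:one}, each of them is a product of $120$ conjugates of $k^{\pm1}$ by elements of $B$. Finally, $B$ is non-trivial by Lemma \ref{L:extend}(a).
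\end{proof}

\begin{cor}\label{C:normal}
Let $\UU$ be the complete Urysohn space. The normal subgroups of $G$ are exactly $1$, $B$ and $G$.
\end{cor}

\begin{proof}
The three subgroups are distinct \cite{CV06}. A non-trivial normal subgroup contains $B$ by Theorem \ref{T:main}. If it is larger than $B$, it contains an unbounded isometry. By the theorem of Tent and Ziegler \cite{TZ13a}, the normal closure of an unbounded isometry is $G$.
\end{proof}

\begin{remark}
Fix $g\neq1$ in $B$, and let $|h|_g$ be the least number of $B$-conjugates of $g^{\pm1}$ whose product is $h$. Letting $r$ tend to $\|g\|$ in Theorem \ref{T:main}, we obtain for every $h\in B$ that
\[
\frac{\|h\|}{\|g\|}\le|h|_g\le240\Bigl(\frac{\|h\|}{\|g\|}+1\Bigr).
\]
So the abstract group $B$ determines the metric $\|h\inv h'\|$ up to quasi-isometry. It also follows that $B$, although simple, is not uniformly simple.
\end{remark}

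We have made no effort to optimise the constants, and we do not know the answer to the following.

\begin{question}
Is $|h|_g-\|h\|/\|g\|$ bounded by an absolute constant?
\end{question}

\end{document}
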